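# First-Order Polymer Adsorption on Fractal Walls in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adsorption of a self-avoiding polymer on the honeycomb lattice at an impenetrable fractal wall. For an explicit family of deterministic walls, made of nested bays and having any dimension $1<d_w<2$, we prove that the crossover exponent is $\phi=\min(1,3d_w/4)$. The transition is continuous for $d_w<4/3$ and first-order for $d_w>4/3$. The roughness-induced discontinuity found by Giugliarelli and Stella on hierarchical lattices therefore occurs on a Euclidean lattice too. If the bays are placed independently at random, the transition is continuous for every $d_w<2$, with $\phi\le 3d_w/8$. The proofs use recent bulk estimates for the honeycomb walk.

## 1. Introduction

A long polymer in a good solvent, tethered to an attractive wall, sticks to it once the Boltzmann factor $k$ of a contact exceeds a threshold $k_c$. The excess free energy per monomer then grows as $(k-k_c)^{1/\phi}$, and at $k_c$ a chain of $N$ monomers makes about $N^\phi$ contacts. For a self-avoiding walk (SAW) at a flat wall in two dimensions the predicted crossover exponent is $\phi=1/2$ [1]. On the honeycomb lattice $k_c=1+\sqrt2$ has been proved [2].

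Fractal substrates have been treated by scaling arguments [3], by simulation [4], and by exact renormalization on fractal lattices [5]. The closest work to ours is that of Giugliarelli and Stella [6], which followed their study of directed paths at self-affine walls [7]. On three hierarchical lattices they found that $\phi$ increases with the wall dimension $d_w$. It reaches $1$ at a threshold $d_w^*$, larger than the dimension $d_{saw}$ of the polymer, and there adsorption becomes first-order. Their numerical results suggested the same threshold for random walls. They left open whether this scenario holds on a Euclidean lattice, and we know of no later proof for a SAW.

Here we prove it for a family of walls on the honeycomb lattice. We obtain $\phi$ exactly and find $d_w^*=d_{saw}=4/3$. For the random version of the same walls the scenario fails, because disorder removes the discontinuity at every $d_w$.

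The bulk behaviour of the walk is taken from other work: the connective constant [8], a crossing bound in triangles [8–10], and two estimates from a recent preprint that establishes the diameter exponent $3/4$ [11]. We state these inputs below and do not reprove them. Our gluing of walks adapts ideas of [9, 12]. For random walls we adapt the change-of-measure and rare-region arguments of [13–15], and the comparison of a shift with a tilt in [16].

## 2. Models and Results

Tile the plane with unit equilateral triangles. We call them *sites*; they are the vertices of the honeycomb lattice. A *wall* is a doubly infinite simple path along sides of triangles, with the solvent on one side. The polymer is a SAW of $N$ solvent sites starting from a fixed site $o$. Let $M$ be the number of its sites that have a side on the wall. For $k\ge1$ put

$$Z_N(k)=\sum_{\text{SAW}}k^M,\qquad \kappa(k)=\limsup_{N\to\infty}\frac{\ln Z_N(k)}N ,$$

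and let $\underline\kappa$ be the corresponding lower limit. The connective constant is $\mu=\sqrt{2+\sqrt2}$ [8]. Our solvent will contain a half-plane, so $\underline\kappa\ge\ln\mu$ [2]. We also use a monomer fugacity $\omega=\omega_ce^{-\delta}$, where $\omega_c=1/\mu$ and $\delta\ge0$.

**The walls.** Use coordinates $(u,v)$ along two lattice directions at $60^\circ$, with $u$ horizontal. Fix an integer $q\ge5$ and set

$$b=3q+4,\qquad L_n=100\,b^n,\qquad \ell_n=(n+1)^3 .$$

Let $R$ be the comb

$$R=\big([-1,1]\times[0,3q-2]\big)\ \cup\ \bigcup_{j=0}^{q-1}\big([1,3q+3]\times[3j,3j+1]\big).$$

A *bay* is a region that communicates with the outside only through its *gate* $[-1,1]\times\{0\}$. The bay of generation $0$ is $[-1,1]\times[0,1]$. A bay of generation $n\ge1$ consists of:

* the *strait* $[-1,1]\times[0,\ell_n]$;
* the *room* $(0,\ell_n)+L_{n-1}R$;
* translates of bays of generation $n-1$, attached by their gates at some of the $q^2$ *slots* of the room.

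The slots are the horizontal segments of length $2$ centred at $(0,\ell_n)+L_{n-1}(3i+1,3j+1)$, for $1\le i\le q$ and $0\le j<q$. By induction a bay of generation $n$ lies in $[-L_n,L_n]\times[0,L_n]$, and its sub-bays are disjoint.

Take the half-plane $v\le0$, with $o$ next to the origin, and attach a bay $\mathcal B_n$ of generation $n$ at $(2L_n,0)$ for each $n\ge1$. Finally we serrate the boundary. Count the endpoints of all slots among its corners. Each unit boundary segment at distance at least $4$ from every corner receives a *tooth*, meaning that the triangle behind it is added to the solvent. So do the two segments of each vacant slot. The wall is the boundary of the resulting region.

A tooth has two sides on the wall, so only the last monomer can occupy it. We call the strait and room of a bay, with their teeth, its *hall*. Apart from teeth, a hall has a bounded number of contact sites, and they do not depend on which slots are occupied.

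A *pass* through a bay is a SAW that enters by one unit segment of the gate and leaves by the other. Let $X_n=\sum\omega^Nk^M$ be the partition function of passes through $\mathcal B_n$. Thus $X_0=\omega^3k^2$.

**Deterministic walls.** Suppose that the same $m_n$ slots are occupied in every room of generation $n$, with $b<m_n\le q^2$. Put $\Pi_n=m_1\cdots m_n$. The length of wall in $\mathcal B_n$ and the number of contact sites available to a pass are both of order $\Pi_n$. We assume that the dimension

$$d_w=\lim_{n\to\infty}\frac{\ln\Pi_n}{\ln L_n}$$

exists. Every value in $(1,2)$ is obtained for suitable $q$ and $(m_n)$.

**Theorem 1.** *For each such wall there is $k_c\in(1,\infty)$ with $\kappa=\ln\mu$ on $[1,k_c]$. Put $t=\ln(k/k_c)$ and $\phi=\min(1,3d_w/4)$.*

*(a) As $t\downarrow0$, both $\kappa$ and $\underline\kappa$ equal $\ln\mu+t^{1/\phi+o(1)}$.*

*(b) If $d_w>4/3$, the transition is first-order. There is $c>0$ such that the adsorbed fraction $\langle M\rangle/N$ tends to $0$ as $N\to\infty$ for $k<k_c$, and has lower limit at least $c$ for every $k>k_c$. If $d_w<4/3$, the transition is continuous: $\limsup_N\langle M\rangle/N\to0$ as $k\downarrow k_c$.*

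*(c) At $(\omega_c,k_c)$, passes through $\mathcal B_n$ have $\langle M\rangle_n\asymp\Pi_n$ and $\langle M\rangle_n=\langle N\rangle_n^{\phi+o(1)}$.*

For example, take $q=12$, so that $b=40$, and $m_n\equiv m$. Since $40^{4/3}\approx136.8$, adsorption is continuous for $41\le m\le136$ and first-order for $137\le m\le144$.

The idea is that the critical polymer enters almost every sub-bay. A bay of size $L$ then provides $L^{d_w}$ contacts, while crossing its room takes $L^{4/3}$ monomers. The larger of these powers fixes the length of the chain.

Below, $\epsilon>0$ is small and fixed. The constants $c,C$ may depend on $\epsilon$, on the parameters of the wall, and on an upper bound for $k$.

**Bulk estimates.** The *critical weight* of a walk is $\omega_c^N$. We use three known facts.

* **(I1)** The walks from a given site with diameter at most $H\ge2$ have total critical weight at most $CH^C$ [11, Section 3, full-box susceptibility].
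* **(I2)** For all $\epsilon,s>0$, the proportion of $N$-step walks with diameter outside $[N^{3/4-\epsilon},N^{3/4+\epsilon}]$ is $O(N^{-s})$ [11, Theorem 1.1].
* **(I3)** In an equilateral lattice triangle of odd side $T$, the walks from the midpoint of the base to a given other side have critical weight at least $c/T$. This combines the bridge bound of [8] with [10, Lemma 2.3].

By (I1), the exceptional $N$-step walks in (I2) also have critical weight $O(N^{-s})$ for every $s$.

**Lemma 1.** *For large $H$, the walks from a given site satisfy the following bounds.*

*(i) Those with diameter at most $H$ and at least $H^{4/3+\epsilon}$ sites have critical weight at most $\exp(-H^{\epsilon/3})$.*

*(ii) If $\delta\ge H^{-4/3+\epsilon}$, those with diameter at least $D$ have $\omega$-weight at most $H^Ce^{-D/3H}$.*

*Proof.* (i) Cut the walk into pieces of $\lceil H^{4/3+\epsilon/2}\rceil$ steps. Each piece is exceptional in (I2), so the sum over it is at most $1/e$. Apply this to the first $cH^{\epsilon/2}$ pieces, and (I1) to the remainder.

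(ii) Cut the walk each time it reaches distance $H$ from the previous cut. Complete pieces with fewer than $H^{4/3-\epsilon/2}$ steps are exceptional in (I2). The other complete pieces have $\omega$-weight at most $CH^C\exp(-H^{\epsilon/2})$. Hence the sum over one complete piece is at most $1/e$. There are at least $D/3H-1$ complete pieces, and (I1) bounds the last, incomplete one. ∎

**The recursion.** A gate has only two unit segments, so a walk enters each sub-bay at most once. For any occupation of the slots this gives the exact relation

$$X_n=\sum_S P_n(S)\prod_{i\in S}X_{n-1}^{(i)} .\tag{1}$$

Here $S$ runs over subsets of the occupied slots, and $X_{n-1}^{(i)}$ belongs to the sub-bay at slot $i$. The coefficient $P_n(S)$ is the weight of the families of $|S|+1$ disjoint paths in the hall that link passes through the sub-bays in $S$ into one pass.

**Lemma 2.** *For $n\ge1$ and $S\ne\emptyset$,*

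$$P_n(\emptyset)\le e^{Cn},\qquad P_n(S)\le \omega^{4\ell_n}e^{Cn},\tag{2}$$

$$P_n(S)\ge\omega^{4\ell_n}e^{-Cn(n+L_n/H)}\quad\text{if }H\ge1,\ \ \delta\le H^{-4/3-\epsilon},\tag{3}$$

$$P_n(S)\le e^{Cn-cL_n/H}\quad\text{if }C\le H\le L_n,\ \ \delta\ge H^{-4/3+\epsilon}.\tag{4}$$

*The constant in (3) does not depend on $k$.*

*Proof.* A pass that reaches the room crosses each row of the strait twice, and fills its four sites in a unique way. The room holds at most $q^2+1$ paths and boundedly many contacts. So (I1) gives (2). One of the paths joins the gate to a slot and has diameter at least $L_{n-1}$, so Lemma 1(ii) gives (4).

For (3) we first build walks with prescribed ends. Let $T$ be odd. The rhombus $[0,T]^2$ consists of an equilateral triangle and its mirror image in the short diagonal. Join a walk from (I3) ending on this diagonal to the mirror image of another with the same end. Apply the Cauchy–Schwarz inequality over the $T$ possible ends. The walks from the midpoint of the bottom of the rhombus to the midpoint of its right side then have critical weight at least $cT^{-3}$.

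Continue with the half-turn image of this family in $[T,2T]\times[0,T]$, and then with the mirror image of both in the line $v=T$. We call the resulting family a *bead* of size $T$. Its walks cross a strip of $2T$ rows, end exactly above their starting point, and stay within distance $CT$ of it. Their critical weight is at least $cT^{-12}$. By Lemma 1(i), a fixed fraction of this weight comes from walks with at most $CT^{4/3+\epsilon}$ sites. The bound $cT^{-12}$ therefore persists at fugacity $\omega$ when $T\le H$.

Fix a small $\alpha>0$. A vertical segment spanning an even number $D$ of rows can be filled with $O(\ln D+D/H)$ consecutive beads of sizes $T\le H$. We can require that each has $T=1$, or $T$ at most $\alpha$ times its distance from the nearer end. To do so, let the sizes grow geometrically from both ends and fill the middle greedily. The beads occupy disjoint strips, so their weights multiply. The same holds in the other two directions perpendicular to lattice lines.

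Now draw in $R$ a simple closed polygon with sides in these three directions. Let it touch $\partial R$ only at the entrance and at the slots of $S$, and have vertices there. Scale it by $L_{n-1}$. Shift each side by a bounded amount onto a bead axis, shorten it by a large constant at both ends, and replace it by a chain of beads.

For small $\alpha$ and large $n$, the chains are disjoint and lie in the room. Join them to each other and to the gates by fixed disjoint paths of bounded length. We have used $O(n+L_n/H)$ beads, each of weight at least $e^{-Cn}$, which proves (3). For the remaining small $n$, use the single configuration that follows the boundary of the room. We call it the *tour*; it exists for all $n$ and has $O(L_n)$ sites. ∎

Put $U_n=\ln(1+X_n)$. Since $\omega_c^4<1/e$, equations (1)–(4) give

$$U_n\le Cn+\Big(\sum_iU^{(i)}_{n-1}-\ell_n\Big)^+,\tag{5}$$

$$U_n\ge\sum_iU^{(i)}_{n-1}-C\,(n^3+nL_n/H)\quad\text{under the conditions of (3)},\tag{6}$$

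$$U_n\le Cn+\Big(\sum_iU^{(i)}_{n-1}-cL_n/H\Big)^+\quad\text{under the conditions of (4)}.\tag{7}$$

The sums run over occupied slots. For (6), keep only the term $S=\{i:X^{(i)}_{n-1}\ge1\}$ in (1). If this set is empty, (6) is trivial.

The polymer may also end inside a bay. Let $\hat X_n$ be the weight of all walks that enter $\mathcal B_n$ and either make a pass or end inside, and put $\hat U_n=\ln(1+\hat X_n)$. The same decomposition shows that (7) holds for $\hat U$. A walk ends in at most one sub-bay, so (I1) also gives

$$\hat U_n\le Cn+\sum_iU^{(i)}_{n-1}+\max_i\hat U^{(i)}_{n-1}.$$

Iterating,

$$\hat U_n\le Cn^2+q^2n\,U^*,\tag{8}$$

where $U^*$ is the largest $U$ among the sub-bays of $\mathcal B_n$ of all generations.

**Lemma 3.** *Let $\omega\le\omega_c$.*

*(i) If $\hat U_n=o(L_n)$, then $\kappa\le-\ln\omega$.*

*(ii) If $\limsup U_n/L_n=\infty$, then $\kappa\ge-\ln\omega$.*

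*(iii) If the wall is deterministic and $\liminf U_n/\Pi_n>0$, then $\underline\kappa\ge-\ln\omega$.*

*Proof.* (i) A walk of $N$ sites can reach only the $O(\ln N)$ bays $\mathcal B_n$ with $L_n\le CN$. It has $O(\ln N)$ contacts in the half-plane, and (I1) bounds each of its pieces there. Summing over the order of the visits,

$$\omega^NZ_N\le\exp\Big(C\ln^2N+\sum_{L_n\le CN}\hat U_n\Big)=e^{o(N)} .$$

(ii) Going from $o$ to $\mathcal B_n$ by a fixed path shows that $\sum_N\omega^NZ_N\ge\omega^{CL_n}X_n$. The right side is unbounded in $n$.

(iii) Fix a large $r$. A pass through $\mathcal B_r$ has $O(L_r^2)$ sites, so the passes of some single length $N_r$ have weight at least $e^{c\Pi_r}$. Their weight is also at most $(2k)^{N_r}$, so $N_r\ge c\Pi_r$.

Given $N>N_r$, take the least $n$ with $J=\Pi_n/\Pi_r\ge N/N_r$. Then $J\le q^2N/N_r$. Go from $o$ to $\mathcal B_n$ and follow the tours of all its halls of generations above $r$. Because $m_j>b$, this uses $O(JL_r)$ sites. In each bay of generation $r$ make any pass of length $N_r$, and stop after $N$ sites.

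Each completed pass contributes a factor at least $1$. At most $N_r+CNL_r/\Pi_r$ sites lie outside the completed passes. Hence $\omega^NZ_N\ge\omega^{N_r+CNL_r/\Pi_r}$. Let $N\to\infty$ and then $r\to\infty$. ∎

**Proof of Theorem 1.** *The critical point.* Call $(\omega,k)$ *free* if $U_n=O(n)$, and *bound* if $\liminf U_n/\Pi_n>0$. By (8) and Lemma 3, $\kappa\le-\ln\omega$ at free points and $\underline\kappa\ge-\ln\omega$ at bound points. Both properties can be detected at a single scale.

* **(F)** There is $n_0$ such that, if $q^2U_n\le n^3$ for some $n\ge n_0$, the point is free. Indeed, (5) gives $U_{n+1}\le C(n+1)$, so the hypothesis reproduces itself.
* **(B)** There is $C_1$, independent of $k$, such that if $U_n>C_1n^3$ and $\delta\le L_n^{-4/3-\epsilon}$ for some $n\ge1$, the point is bound. Indeed, iterating (6) with $H=L_n$ and using $m_j\ge b+1$ gives, for $j>n$,

$$\frac{\Pi_n}{\Pi_j}\,U_j\ \ge\ U_n-C\sum_{i>n}\frac{i^3+ib^{\,i-n}}{(b+1)^{i-n}}\ \ge\ U_n-C_1n^3 .$$

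Let $k_c$ be the supremum of the $k$ for which $(\omega_c,k)$ is free. The point $(\omega_c,1)$ is free by (I1), and freeness is an open condition by (F). So $k_c>1$, and $(\omega_c,k_c)$ is not free. By (B), $k_c<\infty$. For $k<k_c$ we have $\kappa=\ln\mu$, and continuity extends this to $k_c$.

The strict inequality in (B) cannot hold at $(\omega_c,k_c)$, since it would persist for slightly smaller $k$. Therefore, for all large $n$,

$$n^3/q^2<U_n\le C_1n^3\qquad\text{at }(\omega_c,k_c).\tag{9}$$

*The critical chain.* Work at $(\omega_c,k_c)$, and compare each term of (1) with the term in which $S$ contains all $m_n$ occupied slots. We use (2), and (3) with $H=L_n$. A nonempty proper subset has relative weight at most $e^{Cn^2}/X_{n-1}$, because the strait factors cancel. The empty set has probability at most $e^{Cn}/X_n$. By (9), for large $n$,

$$\operatorname{Prob}(|S|<m_n)\le e^{-cn^3}.\tag{10}$$

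So the means $\tilde m_n=\langle|S|\rangle_n$, which are all positive, satisfy $\tilde m_1\cdots\tilde m_n\asymp\Pi_n$.

Let $\nu_n$ be the mean number of monomers in the hall. Given $S$, the passes through the sub-bays are independent of the hall and have their own equilibrium law. Hence

$$\langle M\rangle_n=\tilde m_n\langle M\rangle_{n-1}+O(1),\qquad \langle N\rangle_n=\tilde m_n\langle N\rangle_{n-1}+\nu_n ,\tag{11}$$

with a nonnegative $O(1)$ term and $\langle M\rangle_0=2$.

We claim that $\nu_n=L_n^{4/3+o(1)}$. The hall has $O(L_n^2)$ sites, so by (10) we may condition on $|S|=m_n$. The normalizing weight is then $P_n(S)\ge e^{-Cn^3}$. By Lemma 1(i) and (I1), configurations with a path of more than $L_n^{4/3+\epsilon}$ sites have weight at most $\exp(-L_n^{\epsilon/4})$. This proves the upper bound.

For the lower bound take $H=L_n^{1-\epsilon}$ and $\delta=H^{-4/3+\epsilon}$. By (4), the conditional mean of $e^{-\delta N_{\rm hall}}$ is at most $\exp(Cn^3-cL_n^\epsilon)\le1/e$. Jensen's inequality shows that the conditional mean of $N_{\rm hall}$ is at least $1/\delta$. Since $\epsilon$ is arbitrary, the claim follows.

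Solving (11) gives $\langle M\rangle_n\asymp\Pi_n$ and $\langle N\rangle_n\asymp\Pi_n\big(1+\sum_{j\le n}\nu_j/\Pi_j\big)$. Thus

$$\langle N\rangle_n\asymp\Pi_n\ \ \text{if }d_w>\tfrac43,\qquad \langle N\rangle_n=L_n^{4/3+o(1)}\ \ \text{if }d_w\le\tfrac43 .\tag{12}$$

This proves (c).

*Lower bound on the free energy.* Jensen's inequality around the critical point, where $X_n\ge1$ for large $n$, gives

$$U_n(\omega_ce^{-\delta},k_ce^t)\ \ge\ t\langle M\rangle_n-\delta\langle N\rangle_n .\tag{13}$$

If $d_w>4/3$, take $\delta=ct$ with $c$ small. By (12) and (13) the point is bound, so

$$\underline\kappa\ge\ln\mu+ct.\tag{14}$$

If $d_w\le4/3$, take the least $n$ with $L_n^{d_w-\epsilon}\ge1/t$, and put $\delta=L_n^{-4/3-\epsilon}$. For small $t$, the right side of (13) is at least $L_n^{\epsilon/2}$, so (B) applies. Hence

$$\underline\kappa-\ln\mu\ \ge\ \delta\ \ge\ c\,t^{(4/3+\epsilon)/(d_w-\epsilon)} .$$

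*Upper bound on the free energy.* Since $M\le N$, we always have $\kappa-\ln\mu\le t$. For a second bound take the largest $n$ with $t\Pi_n\le1$. A pass through $\mathcal B_n$ has $O(\Pi_n)$ contacts, so (9) gives $U_n\le Cn^3$ at $k=k_ce^t$, for all $\omega\le\omega_c$.

Put $H=L_n^{1-\epsilon}$ and $\delta=H^{-4/3+\epsilon}$. For small $t$, (7) gives $U_{n+1}\le C(n+1)$, and the point is free by (F). Hence

$$\kappa-\ln\mu\ \le\ \delta=t^{(1-\epsilon)(4/3-\epsilon)/d_w+o(1)} .$$

Letting $\epsilon\to0$ proves (a).

Finally, $\langle M\rangle$ is the derivative of the convex function $\ln k\mapsto\ln Z_N(k)$, so it lies between the left and right difference quotients. Part (b) follows from $\kappa=\underline\kappa=\ln\mu$ on $[1,k_c]$, together with (14) for $d_w>4/3$ and $\kappa-\ln\mu=o(t)$ for $d_w<4/3$. ∎

**Random walls.** Now let every slot of every room be occupied independently with probability $p<1$, where $m=pq^2>b$. The mean length of wall in $\mathcal B_n$ is of order $m^n$, so $d_w=\ln m/\ln b$. This again covers all of $(1,2)$.

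**Theorem 2.** *There is a non-random $k_c\in(1,\infty)$ such that, almost surely, $\kappa=\ln\mu$ for $k\le k_c$ and $\kappa>\ln\mu$ for $k>k_c$. Moreover,*

$$\kappa(k_ce^t)-\ln\mu\le t^{\,8/(3d_w)-o(1)}\qquad(t\downarrow0).$$

*Thus the transition is continuous for every $d_w<2$, and the crossover exponent, if it exists, is at most $3d_w/8$.*

*Proof.* We write $\mathbb E_p$ and $\mathbb P_p$ for the average and probability over walls.

*The critical point.* At $\omega_c$, (5) and (6) give $|\mathbb E_pU_n-m\,\mathbb E_pU_{n-1}|\le Cn^3$. So $f(k)=\lim m^{-n}\mathbb E_pU_n$ exists, is continuous and nondecreasing, and satisfies

$$|\mathbb E_pU_n-m^nf(k)|\le Cn^3.\tag{15}$$

Let $k_c=\sup\{k:f(k)=0\}$. Comparison with the fully occupied wall gives $k_c>1$. Since $U_0\to\infty$ as $k\to\infty$, and the constant in (6) is uniform in $k$, we have $k_c<\infty$.

For $k>k_c$, choose a large $n$ and then $0<\delta\le L_n^{-4/3-\epsilon}$ so small that $\mathbb E_pU_n\ge\frac12m^nf(k)$. Iterating (6) in the mean, as in (B), gives $\mathbb E_pU_j\ge cm^j$ for all $j\ge n$.

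The number of bays $s$ generations below a given bay is a Galton–Watson population, with mean $m^s$ and second moment $O(m^{2s})$. Hence (5) gives $\mathbb E_pU_j^2\le Cm^{2j}$. By the Paley–Zygmund inequality, $U_j\ge cm^j$ with probability bounded below. The bays $\mathcal B_j$ are independent, so this happens infinitely often, almost surely. Lemma 3(ii) gives $\kappa>\ln\mu$.

It remains to prove the upper bound. It also implies $\kappa=\ln\mu$ for $k\le k_c$, by monotonicity.

*Trading attraction for occupation.* Work at $\omega_c$, and regard $1+X_n$ as the partition function of passes together with an empty configuration. Let $\pi_x$ be the thermal probability of visiting the sub-bay at slot $x$, of any generation, with $\pi_x=0$ if there is none. Each visited bay carries boundedly many contacts of its own, so

$$\frac{\partial U_n}{\partial\ln k}\le C\Big(1+\sum_x\pi_x\Big).$$

Vacating slot $x$ multiplies $1+X_n$ by exactly $1-\pi_x$. Russo's formula therefore gives

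$$p\,\frac{\partial\,\mathbb E_pU_n}{\partial p}=\sum_x\mathbb E_p[-\ln(1-\pi_x)]\ \ge\ \sum_x\mathbb E_p\pi_x .$$

Thus $\partial_{\ln k}\mathbb E_pU_n\le C(1+\partial_p\mathbb E_pU_n)$. Integrate along the line from $(k_c,p)$ to $(k_ce^t,p')$, where $p'=p-Ct$. With (15) this gives, uniformly in small $t$,

$$\mathbb E_{p'}U_n\le Cn^3\qquad\text{at }k=k_ce^t,\ \text{for all }n\ge1.\tag{16}$$

From now on $k=k_ce^t$.

*Rare bays.* Suppose that $\theta=\mathbb P_{p'}(U_n>y)>0$. Let $s\ge0$ be the least integer with $(p'q^2)^s\theta\ge1$, so that $s\le1+\ln(1/\theta)$. By the second moment method, with probability at least $c$ the bay $\mathcal B_{n+s}$ contains a bay of generation $n$ with $U>y$.

On this event, (6) applied along the ancestors of that bay gives $U_{n+s}\ge y-C(n+s)^4$. Comparing with (16), we get $y\le C(n+s)^4$. Therefore

$$\mathbb P_{p'}(U_n>y)\le\exp(n+1-cy^{1/4}).\tag{17}$$

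*Returning from $p'$ to $p$.* Let $1+z_j$ be the second moment, under $\mathbb P_{p'}$, of the likelihood ratio $d\mathbb P_p/d\mathbb P_{p'}$ for a bay of generation $j$. Then $z_0=0$ and

$$1+z_j=\left[\frac{(1-p)^2}{1-p'}+\frac{p^2}{p'}(1+z_{j-1})\right]^{q^2}.$$

The bracket equals $1+O(t^2)+(p+O(t))z_{j-1}$. So $z_j\le Ct^2+m^{1+\epsilon}z_{j-1}$ as long as $t$ and $z_{j-1}$ are small.

Now fix $n$ to be the largest integer with $m^{(1+2\epsilon)n}\le t^{-2}$. By induction, $z_j\le Cm^{-\epsilon n}$ for $j\le n$. The Cauchy–Schwarz inequality and (17) give

$$\mathbb P_p(U_j>y)\le C\exp(j-cy^{1/4}),\qquad j\le n .$$

A union bound over the $O(q^{2n})$ possible sub-bays, together with (8), yields

$$\mathbb E_p\hat U_n^2\le Cn^{10}.\tag{18}$$

By monotonicity this holds at every $\omega\le\omega_c$.

*Larger scales.* Put $H=L_n^{1-\epsilon}$ and $\delta=H^{-4/3+\epsilon}$. With the constants $C,c$ of (7) for $\hat U$, define

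$$V_j=(\hat U_j-Cj)^+,\qquad a_j=\frac{cL_j}{2H},\qquad \Sigma_j=\sum_iV^{(i)}_{j-1}.$$

For small $t$ and all $j>n$ we have $a_j\ge q^2Cj$. So (7) becomes $V_j\le(\Sigma_j-a_j)^+$. Consequently

$$\mathbb E_pV_j^2\le\mathbb E_p\Sigma_j^2,\qquad \mathbb E_pV_j\le\mathbb E_p\Sigma_j^2/a_j .$$

Independence of the slots gives $\mathbb E_p\Sigma_{j+1}^2\le m\,\mathbb E_pV_j^2+m^2(\mathbb E_pV_j)^2$. Hence $r_j=\mathbb E_p\Sigma_j^2/a_j^2$ satisfies

$$r_{j+1}\le b^{-2}\,(m\,r_j+m^2r_j^2).$$

By (18), $r_{n+1}\le Cn^{10}L_n^{-2\epsilon}$, which is below $1/m$ for small $t$. Since $m<b^2/9$, the sequence $r_j$ then decays geometrically. Thus $\sum_j(V_j/a_j)^2<\infty$ almost surely, and $\hat U_j=o(L_j)$.

Lemma 3(i) now gives

$$\kappa-\ln\mu\le L_n^{-(1-\epsilon)(4/3-\epsilon)},\qquad\text{where } L_n^{(1+2\epsilon)d_w}\asymp t^{-2}.$$

Apply this to countably many $t$ and $\epsilon$, and use monotonicity in $k$. This proves the stated bound. Its exponent exceeds $1$, so continuity follows as in Theorem 1(b). ∎

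## 3. Conclusions

On a regular planar lattice, raising the dimension of the wall can turn SAW adsorption first-order, with no change in the interaction. For the deterministic walls considered here, $\phi=\min(1,3d_w/4)$, whatever the order of the numbers $m_n$. This exceeds the upper bound $d_w/2$ given in the plane by the scaling argument of [5]. Violations of that bound are therefore not peculiar to hierarchical or fractal lattices.

Our threshold equals $d_{saw}$, whereas it is larger in [6]. The difference is explained by (10). In the hierarchical models the critical polymer skips a fixed fraction of the wall at each scale. Here the cost of a strait is worth paying only if all the sub-bays behind it are visited, so the contacts have the full dimension $d_w$. The straits themselves carry only boundedly many contacts, and the same straits give a continuous transition when $d_w<4/3$.

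For random walls, the bound of Theorem 2 would allow a discontinuity only at $d_w\ge2d_{saw}=8/3$, which is impossible in the plane. The agreement between deterministic and random thresholds suggested in [6] thus fails for these walls. This does not contradict the numerical data of [6], which concern a model where the polymer is forced to use certain wall bonds.

The results apply to a designed family of walls. Its narrow straits make the recursion exact, and its teeth prevent ordinary adsorption along the straight sides of the rooms. We have not treated walls without these features, such as the Koch curve, or three dimensions. The order of the transition at exactly $d_w=4/3$ and the true exponent for random walls also remain open.
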